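\documentclass[12pt]{amsart}
\usepackage{amssymb,paralist,hyperref}

\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\operatorname{Irr}}
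\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\infl}{\operatorname{inf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tensor}{\otimes}

\begin{document}

\title[Sylow subcategories]{Sylow subcategories and \\ Ocneanu rigidity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define Sylow subcategories of a pivotal fusion category in characteristic $p$. They give a substitute for division by the global dimension when that dimension is zero. A Sylow subcategory exists, for instance, whenever the global dimension divided by the number of invertible objects is non-zero; we show that this ratio always makes sense. For a category with a Sylow subcategory we compute the Davydov--Yetter cohomology and the deformations to all orders in terms of a finite $p$-group. We deduce Ocneanu rigidity for such categories, together with a criterion for lifting them to characteristic $0$. The finiteness theorem of \c{S}tefan and the lifting theorem of Etingof and Gelaki are extended to a class of semisimple Hopf algebras which need not be cosemisimple. Rigidity for arbitrary fusion categories in characteristic $p$ is not settled here.
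\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background and motivation}
Over an algebraically closed field of characteristic $0$, only finitely many fusion categories have a given Grothendieck ring. This is \emph{Ocneanu rigidity} \cite[Theorem 2.28]{eno}. Its proof contracts the Davydov--Yetter complex, which governs deformations, by summing over all simple objects and dividing by the global dimension $\dim(\cC)$.

\medskip \noindent
The same proof works in characteristic $p$ if $\dim(\cC) \neq 0$, and it then also shows that $\cC$ lifts to the Witt vectors \cite[Section 9]{eno}; see \cite{etingof} for further properties of the lifting. Whether rigidity holds without this hypothesis was left open in \cite[Remark 9.2]{eno}. Categories of global dimension $0$ have been studied in the symmetric case \cite{ostrik} and in rank two \cite{gelaki}. In general their deformation complex is not acyclic. Indeed, if $P$ is a finite $p$-group, then the deformations of $\Vect_P$ over an Artinian local ring $(A, \fm)$ are classified by $H^3(P, 1+\fm)$. The category $\Vect_P$ is rigid for a different reason: this group is killed by $|P|$, so every deformation becomes trivial after pulling back by a power of Frobenius.

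\medskip \noindent
We combine the two mechanisms. The model is the theorem of Cartan and Eilenberg \cite[XII.10.1]{cartan-eilenberg} which computes the mod $p$ cohomology of a finite group as the stable classes on a Sylow subgroup. There one divides only by the index of the subgroup.

\subsection*{The definition and main properties}
Let $k$ be an algebraically closed field of characteristic $p$ and let $W$ be its ring of Witt vectors. Let $\cC$ be a pivotal fusion category over $k$, and write $|Y|^2$ for the squared norm of a simple object $Y$.

\begin{defn*}
A fusion subcategory $\cE \subseteq \cC$, faithfully graded by a finite $p$-group $P$, is a \emph{Sylow subcategory} if:
\begin{enumerate1}
\item The trivial component $\cE_1$ has non-zero global dimension.
\item The group $P$ acts freely on the right on the set of double cosets of $\cE_1$ in $\Irr(\cC)$.
\item The sum $[\cC:\cE]$ of the $|Y|^2$ over a fundamental domain for this action is non-zero.
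\end{enumerate1}
\end{defn*}

\noindent
If $\dim(\cC) \neq 0$, then $\Vect$ is a Sylow subcategory. More generally, let $G$ be the group of invertible objects of $\cC$. The stabilizer $G_Y$ of a simple object always has order prime to $p$, so the \emph{reduced dimension}
$$\dim_{\mathrm{red}}(\cC) = \sum_{Y \in \Irr(\cC)/G} \frac{|Y|^2}{|G_Y|} \in k$$
is defined. It plays the role of $\dim(\cC)/|G|$. If it is non-zero, then a Sylow $p$-subgroup of $G$ spans a Sylow subcategory (Proposition \ref{prop-pointed}). This applies to every pivotal Haagerup--Izumi category at every odd prime dividing the order of its group (Example \ref{example-hi}). These categories have global dimension $0$, and they have neither a braiding nor a non-trivial grading.

\begin{mainthm*}
Let $\cC$ be a pivotal fusion category over $k$ with a Sylow subcategory $\cE$ graded by $P$. Then
\begin{enumerate1}
\item The Davydov--Yetter cohomology of $\cC$ is the ring of stable classes in $H^*(P,k)$, and it is finitely generated (Theorem \ref{thm-stable}).
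\item There is an idempotent $e$ acting on $H^*(P,-)$ such that the deformations of $\cC$ over any Artinian local $k$-algebra $(A,\fm)$ are classified by $eH^3(P, 1+\fm)$ (Theorem \ref{thm-deformations}).
\item Ocneanu rigidity holds: $\cC$ is defined over a finite field, and only finitely many categories satisfying the hypothesis have a given Grothendieck ring (Theorem \ref{thm-rigidity}).
\item The category $\cC$ lifts to $W$ if and only if $\cE$ does. In particular, $\cC$ lifts to $W$ if $\dim_{\mathrm{red}}(\cC) \neq 0$ (Theorem \ref{thm-lifting}).
\end{enumerate1}
\end{mainthm*}

\noindent
Part (3) is not a formal consequence of part (1). The automorphisms of $\cE$ need not form a smooth group scheme, so an injection on tangent spaces does not imply an injection on deformations. We get past this by showing that the projection onto the stable classes can be realized by an \emph{integral} combination of double coset operators, which therefore acts on cohomology with coefficients in $1+\fm$. This step is modeled on the characteristic bisets and idempotents of fusion systems, due to Linckelmann and Webb; see \cite[Proposition 5.5]{blo} and \cite{ragnarsson}.

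\subsection*{Applications to semisimple Hopf algebras}
\c{S}tefan \cite{stefan} proved that there are finitely many Hopf algebras of a given dimension which are both semisimple and cosemisimple. Etingof and Gelaki \cite{etingof-gelaki} proved that these lift uniquely to $W$, and that they are exactly the involutory Hopf algebras of dimension prime to $p$. We allow $p$ to divide the dimension, provided that it is accounted for by one-dimensional representations (Theorem \ref{thm-hopf} and Corollary \ref{cor-hopf}).

\begin{thm*}
Let $H$ be an involutory semisimple Hopf algebra over $k$ such that $p$ does not divide $\dim(H)/|G(H^*)|$. Then $H$ lifts uniquely to $W$ and the ring $\Ext^*_{H^*}(k,k)$ is finitely generated. There are finitely many such Hopf algebras of each dimension.
\end{thm*}

\subsection*{What remains open}
Our results fall short of a complete answer to the question in \cite{eno}. We assume a pivotal structure, and Sylow subcategories need not exist: the Verlinde category $\mathrm{Ver}_p$ has none when $p \ge 5$. We do not know whether every fusion category in characteristic $p$ is rigid.

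\section{Conventions}

\noindent
We follow the terminology of \cite{egno}. The field $k$ and the ring $W$ are as above. We suppress associativity constraints, and we often write $XY$ for $X \tensor Y$. Finite groups act trivially on all coefficient groups.

\subsection{Traces}
Let $\cC$ be a pivotal fusion category. We write $\tr_Y: \End(Z \tensor Y) \to \End(Z)$ for the right partial trace and $d(Y)$ for the right trace of $\id_Y$. The left trace of $\id_Y$ is then $d(Y^*)$. The function $d$ is a character of the Grothendieck ring, and it is non-zero on simple objects \cite[Proposition 4.8.4]{egno}. We have $|Y|^2 = d(Y)d(Y^*)$ and $\dim(\cC) = \sum_{Y \in \Irr(\cC)} |Y|^2$.

\medskip \noindent
Throughout, $F: \cC \to \cD$ is a tensor functor to a pivotal fusion category which preserves the pivotal structures. The two cases we need are the identity of $\cC$ and the forgetful functor of an involutory semisimple Hopf algebra.

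\subsection{Davydov--Yetter cohomology}
Following \cite{davydov} and \cite{yetter}, let $C^n(F)$ be the space of natural endomorphisms of $(X_1, \ldots, X_n) \mapsto F(X_1 \cdots X_n)$. The differential is
$$\begin{aligned}
(df)(X_1, \ldots, X_{n+1}) = {} & \id \tensor f(X_2, \ldots, X_{n+1}) + \sum_{i=1}^{n} (-1)^i f(\ldots, X_iX_{i+1}, \ldots) \\
& + (-1)^{n+1} f(X_1, \ldots, X_n) \tensor \id.
\end{aligned}$$
The tensor product makes $C^*(F)$ a differential graded algebra. We denote its cohomology by $H^*(F)$, and we write $C^*(\cC)$ and $H^*(\cC)$ when $F$ is the identity.

\subsection{Deformations} \label{subsection-deformations}
Let $(A, \fm)$ be a complete Noetherian local ring with residue field $k$. A \emph{deformation}, or \emph{lifting}, of $\cC$ over $A$ is a solution of the pentagon equation on free $A$-modules lifting the spaces $\Hom(Z, X \tensor Y)$, for $X$, $Y$, $Z$ simple, which reduces to the associator of $\cC$. An \emph{equivalence} of deformations is a tensor structure on the identity functor which is trivial modulo $\fm$. We write $\Def_{\cC}(A)$ for the set of equivalence classes and $\Aut(\cC_A)$ for the group of self-equivalences of a deformation $\cC_A$.

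\medskip \noindent
A \emph{small extension} is a surjection $A' \to A$ of Artinian local rings whose kernel $I$ is killed by the maximal ideal. Linearizing the pentagon equation gives the following standard facts (see \cite[Sections 7 and 9]{eno}).
\begin{enumerate}
\item[(D1)] A deformation $\cC_A$ extends to $A'$ if and only if an obstruction class in $H^4(\cC) \tensor I$ vanishes.
\item[(D2)] In that case the extensions, taken together with an identification of their reduction with $\cC_A$, form a torsor under $H^3(\cC) \tensor I$.
\item[(D3)] Changing the identification for an extension $\cC_{A'}$ by $\alpha \in \Aut(\cC_A)$ translates it by a class $o(\alpha) \in H^3(\cC) \tensor I$. This class vanishes if and only if $\alpha$ extends to $\cC_{A'}$, and an extension of $\alpha$ can be modified by any $2$-cocycle with values in $I$.
\end{enumerate}
All of these are compatible with restriction to a fusion subcategory.

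\section{Sylow subcategories}

\subsection{Averaging}
Let $Z \in \cD$ and let $f$ be a natural endomorphism of $Y \mapsto Z \tensor F(Y)$. We set
$$\langle f_Y \rangle_Y = \sum_{Y \in \Irr(\cC)} d(Y^*) \tr_{F(Y)}(f_Y) \in \End(Z).$$
The first lemma is the identity behind Ocneanu's argument \cite[Section 7]{eno}.

\begin{lem} \label{lem-left}
For every $X \in \cC$, we have $\langle f_{XY} \rangle_Y = \langle f_Y \rangle_Y \tensor \id_{F(X)}$.
\end{lem}

\begin{proof}
We omit $F$ from the notation. For simple objects $U$ and $Y$, choose bases $\alpha_i: U \to XY$ and $\beta_i: XY \to U$ with $\beta_i \alpha_j = \delta_{ij}$. Let $\alpha_i^\sharp: Y^* \to U^*X$ and $\beta_i^\sharp: U^*X \to Y^*$ be their mates. The right trace of $\beta_i^\sharp \alpha_j^\sharp$ is the left trace of $\beta_i\alpha_j$. Hence $\beta_i^\sharp \alpha_j^\sharp = \delta_{ij}\, d(U^*)/d(Y^*)$, and so
$$\sum_{Y,i} d(Y^*)\, \alpha_i^\sharp \beta_i^\sharp = d(U^*)\, \id_{U^*X}.$$
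By naturality, $f_{XY} = \sum_{U,i} (\id \tensor \alpha_i) f_U (\id \tensor \beta_i)$. The partial trace over $Y$ of the term indexed by $(U,i)$ is
$$(\id_Z \tensor \mathrm{ev} \tensor \id_X)\,(f_U \tensor \alpha_i^\sharp \beta_i^\sharp)\,(\id_Z \tensor \mathrm{coev} \tensor \id_X),$$
where $\mathrm{coev}: \one \to UU^*$ and $\mathrm{ev}: UU^* \to \one$. Now multiply by $d(Y^*)$ and sum over $Y$, $i$ and $U$.
\end{proof}

\begin{lem} \label{lem-right}
Let $V \in \cC$ be simple. If $f$ and $f'$ satisfy $f'_{YV} = f_Y \tensor \id_{F(V)}$ for all $Y$, then $\langle f'_Y \rangle_Y = \langle f_Y \rangle_Y$.
\end{lem}

\begin{proof}
The multiplicity of a simple object $U$ in $YV$ equals that of $Y^*$ in $VU^*$. Therefore
$$d(V) \langle f_Y \rangle_Y = \sum_Y d(Y^*) \tr_{F(YV)}(f'_{YV}) = \sum_U d(VU^*) \tr_{F(U)}(f'_U) = d(V) \langle f'_Y \rangle_Y,$$
and $d(V) \neq 0$.
\end{proof}

\subsection{The definition} \label{subsection-definition}
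Let $\cE = \bigoplus_{g \in P} \cE_g$ be a fusion subcategory of $\cC$ with a faithful grading by a finite group $P$. Two simple objects $Y$ and $Y'$ of $\cC$ lie in the same \emph{double coset} if $Y'$ is a summand of $VYV'$ for some $V, V' \in \cE_1$. Let $\Omega$ be the set of double cosets.

\medskip \noindent
Since $\cE_g^* \tensor \cE_g$ and $\cE_g \tensor \cE_g^*$ lie in $\cE_1$, there are commuting left and right actions of $P$ on $\Omega$ such that, for $Y \in w$, $V \in \cE_g$ and $V' \in \cE_h$, all summands of $VYV'$ lie in $gwh$. The double cosets contained in $\cE$ are the sets $\Irr(\cE_g)$.

\medskip \noindent
For $\Sigma \subseteq \Omega$, let $c^\Sigma_Y \in \End(Y)$ be the projection onto the summands lying in $\Sigma$. We use the same symbol for its image under $F$, tensored on the left with an identity. For $V \in \cE_g$ we have
\begin{equation} \label{eq-c}
c^{g\Sigma}_{VY} = \id_V \tensor c^{\Sigma}_Y, \qquad c^{\Sigma g}_{YV} = c^\Sigma_Y \tensor \id_V.
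\end{equation}
The \emph{mass} of $w \in \Omega$ is $\langle c^w_Y \rangle_Y = \sum_{Y \in w} |Y|^2$. By Lemmas \ref{lem-left} and \ref{lem-right}, it depends only on the orbit $o \in P \backslash \Omega / P$ of $w$, and we denote it by $m_o$. In particular, all components of a faithful grading have the same dimension. We put $n_o = |o/P|$.

\begin{defn} \label{defn-sylow}
We say that $\cE$ is a \emph{Sylow subcategory} of $\cC$ if $P$ is a $p$-group and:
\begin{enumerate1}
\item $\dim(\cE_1) \neq 0$.
\item The right action of $P$ on $\Omega$ is free.
\item The \emph{index} $[\cC:\cE] = \sum_o m_o n_o$ is non-zero in $k$.
\end{enumerate1}
\end{defn}

\subsection{Examples}

\begin{prop} \label{prop-pointed}
Let $G$ be the group of invertible objects of $\cC$, acting on $\Irr(\cC)$ on the right, and let $P \subseteq G$ be a Sylow $p$-subgroup. Then
\begin{enumerate1}
\item Every stabilizer $G_Y$ has order prime to $p$.
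\item The subcategory spanned by $P$ is equivalent to $\Vect_P$. It is a Sylow subcategory if and only if $\dim_{\mathrm{red}}(\cC) \neq 0$.
\end{enumerate1}
\end{prop}

\begin{proof}
Since $k^\times$ is uniquely $p$-divisible, the associator is trivial on any $p$-group of invertible objects. Suppose that $Yg \cong Y$ with $Y$ simple and $g$ of order $p$. Let $B = \bigoplus_i g^i$ be the group algebra of $\langle g \rangle$; it is a simple algebra in $\cC$. Coulembier, Stroi\'nski and Zorman \cite{csz} proved that a simple algebra in a finite tensor category is exact. As $\cC$ is fusion, the category of right $B$-modules in $\cC$ is therefore semisimple. However, the algebra
$$\End_B(Y \tensor B) = \bigoplus_i \Hom(Y, Yg^i)$$
is graded by $\ZZ/p$, and each component is spanned by a unit. It is thus of the form $k[x]/(x^p - a)$, which is not semisimple. This proves (1).

\medskip \noindent
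For (2), we have $\cE_1 = \Vect$ and $\Omega = \Irr(\cC)$, and $P$ acts freely by (1). The $G$-orbit of $Y$ consists of $[G:P]/|G_Y|$ orbits of $P$. So the index is $[G:P] \dim_{\mathrm{red}}(\cC)$.
\end{proof}

\begin{example}
Suppose that $\cC$ is faithfully graded by a finite group $\Gamma$ and that $\dim(\cC_1) \neq 0$. The part of $\cC$ lying over a Sylow $p$-subgroup $P \subseteq \Gamma$ is a Sylow subcategory of index $[\Gamma:P]\dim(\cC_1)$. These categories can also be approached by the extension theory of \cite{eno-homotopy}.
\end{example}

\begin{example} \label{example-hi}
A Haagerup--Izumi category for a finite abelian group $G$ has simple objects $g$ and $g\rho$ for $g \in G$, with $g\rho = \rho g^{-1}$ and $\rho^2 = \one + \sum_g g\rho$. Suppose that it is pivotal and that $p$ is an odd divisor of $|G|$. Then $\sum_g d(g) = 0$, so $d(\rho)^2 = 1$ and every simple object has squared norm $1$. Thus $\dim(\cC) = 0$ while $\dim_{\mathrm{red}}(\cC) = 2$.
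\end{example}

\section{The transfer}

\noindent
In this section and the next, $\cE \subseteq \cC$ is a Sylow subcategory graded by $P$. We fix a set $S \subseteq \Omega$ of representatives for $\Omega/P$. The degree of a homogeneous object $X \in \cE$ is written $|X|$.

\subsection{The cohomology of a Sylow subcategory}
An inhomogeneous cochain on $P$ acts by scalars on tensor products of homogeneous objects. This defines a homomorphism of differential graded algebras $\infl: C^*(P,k) \to C^*(F|_{\cE})$.

\begin{lem} \label{lem-inflation}
The map $\infl$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $N^n$ be the space of functions $P \to C^n(F|_{\cE})$, written $f(X_1, \ldots, X_n; a)$. Give $N^*$ the Davydov--Yetter differential, with the last term replaced by
$$(-1)^{n+1} f(X_1, \ldots, X_n; |X_{n+1}|a) \tensor \id.$$
Right translation in $a$ makes $N^*$ a complex of free $kP$-modules. Its invariants are $C^*(F|_{\cE})$, and $H^0(N^*) = k$. For $f \in N^n$ with $n \ge 1$, put
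$$(hf)(X_1, \ldots, X_{n-1}; a) = \sum_{V \in \Irr(\cE_a)} d(V^*) \tr_{F(V)} f(X_1, \ldots, X_{n-1}, V; 1).$$
In $h\,df$, the term involving $X_nV$ equals the last term of $d\,hf$ by Lemma \ref{lem-left}. The earlier terms match directly, and so
$$h\,df = d\,hf + (-1)^{n+1} \dim(\cE_1) f.$$
Thus $N^*$ is an injective resolution of the $kP$-module $k$. The scalar cochains depending only on $a$ and the degrees $|X_i|$ form the standard injective resolution. Their inclusion in $N^*$ is therefore a $P$-equivariant homotopy equivalence, and on invariants it is $\infl$.
\end{proof}

\subsection{An analogue of Shapiro's lemma}
Let $K^{n,q}$ be the space of natural endomorphisms of the functor
$$\cC^n \times \cC \times \cE^q \to \cD, \qquad (X_1, \ldots, X_n, Y, V_1, \ldots, V_q) \mapsto F(X_1 \cdots X_n Y V_1 \cdots V_q).$$
Define $d: K^{n,q} \to K^{n+1,q}$ and $\delta: K^{n,q} \to K^{n,q+1}$ by
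$$\begin{aligned}
df &= \id \tensor f + \sum_{i=1}^n (-1)^i f(\ldots, X_iX_{i+1}, \ldots) + (-1)^{n+1} f(\ldots, X_{n+1}Y, \ldots), \\
\delta f &= f(\ldots, YV_1, \ldots) + \sum_{i=1}^q (-1)^i f(\ldots, V_iV_{i+1}, \ldots) + (-1)^{q+1} f \tensor \id.
\end{aligned}$$
These are commuting differentials. Let $L^n \subseteq K^{n,0}$ be the kernel of $\delta$. It consists of those $f$ with $f(\ldots, YV) = f(\ldots, Y) \tensor \id$ for all $V \in \cE$. There are maps of complexes
$$C^*(F) \xrightarrow{\ j\ } L^* \xrightarrow{\ \pi\ } C^*(F|_{\cE}),$$
where $j(f) = f \tensor \id_{F(Y)}$, and where $\pi$ restricts the $X_i$ to $\cE$ and sets $Y = \one$. Their composition is the restriction map $\res$.

\begin{lem} \label{lem-shapiro}
The map $\pi$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Each row $K^{*,q}$ is a resolution of $C^q(F|_{\cE})$, with augmentation $f \mapsto \id_{F(Y)} \tensor f$. Indeed, setting $Y = \one$ and then regarding $X_n$ as the variable $Y$ gives, up to sign, a contracting homotopy of the augmented row. The differential induced by $\delta$ on $C^*(F|_{\cE})$ is the usual one.

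\medskip \noindent
We claim that each column $K^{n,*}$ is a resolution of $L^n$. For $f \in K^{n,q}$ with $q \ge 1$, put
$$(hf)(\ldots, Y, V_1, \ldots, V_{q-1}) = \big\langle f(\ldots, Y, V_1, \ldots, V_{q-1}, V) \circ c^S_{YV_1 \cdots V_{q-1}V} \big\rangle_V,$$
where the average is taken over $\Irr(\cE)$. If $Y'$ is simple with double coset $w$, there is exactly one $g \in P$ with $wg \in S$. Hence $\langle c^S_{Y'V} \rangle_V = \dim(\cE_1)\, \id$ for all objects $Y'$. Applying this to the last term of $h\,\delta f$, and Lemma \ref{lem-left} to the term involving $V_qV$, we obtain
$$h\,\delta f = \delta\, hf + (-1)^{q+1} \dim(\cE_1) f.$$
This proves the claim. So both $L^*$ and $C^*(F|_{\cE})$ map quasi-isomorphically to the total complex of $K$.

\medskip \noindent
The same holds for the double complex $K_{\cE}$ formed with $\cE$ in place of $\cC$. The restriction $K \to K_{\cE}$ is the identity on $C^*(F|_{\cE})$. It is therefore a quasi-isomorphism on total complexes, and hence so is $L^* \to L^*_{\cE}$. Setting $Y = \one$ identifies $L^*_{\cE}$ with $C^*(F|_{\cE})$ and this last map with $\pi$.
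\end{proof}

\noindent
For $f \in L^n$ and $o \in P \backslash \Omega / P$, define $t(f) \in C^n(F)$ and $t_o(f) \in C^n(F|_{\cE})$ by
$$t(f) = \langle f(\ldots, Y) \circ c^S_Y \rangle_Y, \qquad t_o(f) = \langle f(\ldots, Y) \circ c^{S \cap o}_Y \rangle_Y.$$

\begin{lem} \label{lem-transfer}
The maps $t$ and $t_o$ commute with the differentials, and
$$t \circ j = [\cC:\cE]\, \id, \qquad t_o \circ j = m_o n_o \res, \qquad \res \circ\, t = \sum_o t_o.$$
\end{lem}

\begin{proof}
The three identities are immediate. To see that $t$ commutes with $d$, only the last term of the differential needs attention. Write $f_Y = f(X_1, \ldots, X_n, Y)$ and $X = X_{n+1}$. For $g, h \in P$ put
$$u^{g,h}_Y = f_{XY} \circ c^{Sg}_{XY} \circ c^{Sh}_Y.$$
For $V \in \cE_a$, equation (\ref{eq-c}) and the definition of $L^n$ give $u^{ga,ha}_{YV} = u^{g,h}_Y \tensor \id$. By Lemma \ref{lem-right}, the average of $u^{g,h}$ depends only on $gh^{-1}$. The sets $Sg$ partition $\Omega$, so
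$$\langle f_{XY} \circ c^S_Y \rangle_Y = \sum_g \langle u^{g,1}_Y \rangle_Y = \sum_h \langle u^{1,h}_Y \rangle_Y = \langle f_{XY} \circ c^S_{XY} \rangle_Y.$$
By Lemma \ref{lem-left}, the right side is $t(f) \tensor \id$, as required. For $t_o$ we have $X \in \cE$, so that $c^o_{XY} = \id \tensor c^o_Y$. The same computation then applies with $f_Y \circ c^o_Y$ in place of $f_Y$.
\end{proof}

\subsection{Stable classes}
For an abelian group $M$, let $B^n(M)$ be the group of functions $\Omega^{n+1} \to M$ invariant under the diagonal right action of $P$. The differential is the alternating sum of the maps omitting one variable. For $o \in P \backslash \Omega / P$ define $T_o: B^*(M) \to C^*(P,M)$ by
$$(T_o \beta)(g_1, \ldots, g_n) = \sum_{w \in o/P} \beta(g_1 \cdots g_n w,\ g_2 \cdots g_n w,\ \ldots,\ g_n w,\ w).$$
This is a map of complexes because left multiplication permutes $o/P$.

\medskip \noindent
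Let $r$ be the map $T_o$ for the orbit $o = P$ formed by the components of $\cE$. Since $\ZZ[\Omega^{*+1}]$ is a free resolution of $\ZZ$ over $\ZZ P$, the map $r$ is a quasi-isomorphism. Using $r$, we regard each $T_o$ as an endomorphism of $H^*(P,M)$. It is natural in $M$ and commutes with connecting homomorphisms.

\begin{defn}
A class $x \in H^*(P,k)$ is \emph{stable} if $T_o x = n_o x$ for every $o$ with $m_o \neq 0$.
\end{defn}

\begin{thm} \label{thm-stable}
The map $\res: H^*(F) \to H^*(F|_{\cE}) = H^*(P,k)$ is injective, and its image is the set of stable classes. This is also the image of $\sum_o m_o T_o$. Moreover:
\begin{enumerate1}
\item The map $H^*(\cC) \to H^*(F)$ induced by $F$ is an isomorphism.
\item The $k$-algebra $H^*(\cC)$ is finitely generated.
\end{enumerate1}
\end{thm}

\begin{proof}
Define $b: B^*(k) \to L^*$ by
$$b(\beta)(X_1, \ldots, X_n, Y) = \sum_{w_0, \ldots, w_n} \beta(w_0, \ldots, w_n)\; c^{w_0}_{X_1 \cdots X_nY} \circ c^{w_1}_{X_2 \cdots X_nY} \circ \cdots \circ c^{w_n}_Y.$$
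This lies in $L^n$ by (\ref{eq-c}) and the invariance of $\beta$. The $i$th term of $d\,b(\beta)$ is obtained by omitting $w_i$, so $b$ is a map of complexes. Evaluating on homogeneous objects $X_i \in \cE$ gives
$$\pi \circ b = \infl \circ\, r, \qquad t_o \circ b = m_o \infl \circ\, T_o.$$
By Lemmas \ref{lem-inflation} and \ref{lem-shapiro}, we may identify the cohomology of $L^*$ with $H^*(P,k)$. Then $j$ becomes $\res$ and $t_o$ becomes $m_oT_o$. Lemma \ref{lem-transfer} now reads
$$t \circ \res = [\cC:\cE]\, \id, \qquad m_o (T_o - n_o) \circ \res = 0, \qquad \res \circ\, t = \sum_o m_o T_o.$$
The first identity shows that $\res$ is injective and $t$ is surjective. By the third, $\res$ and $\sum_o m_oT_o$ have the same image. By the second, this image consists of stable classes. Conversely, a stable class $x$ satisfies $\sum_o m_o T_o x = [\cC:\cE]\,x$ and so lies in the image.

\medskip \noindent
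The stable classes do not depend on $F$, which gives (1). For (2), the tensor product makes $L^*$ a left differential graded $C^*(F)$-module, and both $\pi$ and $t$ are module maps. Thus the subring $H^*(F)$ of $H^*(P,k)$ is a direct summand as a left $H^*(F)$-module, and each of its right ideals is contracted from $H^*(P,k)$. The latter ring is Noetherian \cite{evens}. So $H^*(F)$ is a right Noetherian connected graded algebra, and hence finitely generated.
\end{proof}

\subsection{An integral idempotent}
The operator $\sum_o m_oT_o$ has coefficients in $k$, so it does not act on cohomology with values in a group of units. We replace it with one that does.

\begin{prop} \label{prop-idempotent}
For each abelian group $M$ killed by a power of $p$, there is an idempotent endomorphism $e$ of $H^*(P,M)$ such that:
\begin{enumerate1}
\item The map $e$ is natural in $M$ and commutes with connecting homomorphisms.
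\item For every $k$-vector space $I$, restriction is an isomorphism from $H^*(\cC) \tensor I$ onto $eH^*(P,I)$.
\end{enumerate1}
\end{prop}

\begin{proof}
The equations defining stability have integer coefficients. So the space of stable classes is $N \tensor_{\FF_p} k$ for a subspace $N \subseteq H^*(P, \FF_p)$. Choose an $\FF_p$-linear map $\lambda: k \to \FF_p$ with $\lambda([\cC:\cE]) = 1$. Choose integers $a_o$ lifting $\lambda(m_o)$, and put $T = \sum_o a_o T_o$.

\medskip \noindent
Let $x \in H^*(P,\FF_p)$. By Theorem \ref{thm-stable}, the class $\sum_o T_o x \tensor m_o$ lies in $N \tensor k$. Applying $\lambda$ gives $Tx \in N$. If $x \in N$, then $Tx = \lambda(\sum_o m_o n_o)\,x = x$. So $T$ is a projection onto $N$, and for any $\FF_p$-vector space $M$ it is a projection of $H^*(P,M)$ onto $N \tensor M$.

\medskip \noindent
If $p^sM = 0$, the filtration by the subgroups $p^iM$ shows that $(T^2 - T)^s = 0$ on $H^*(P,M)$. Hence $T$ differs from an idempotent of $\ZZ[T]$ by a nilpotent element. As $p$ is also nilpotent, $T^{p^i}$ equals this idempotent for $i \gg 0$. We take it for $e$.
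\end{proof}

\section{Rigidity and lifting}

\noindent
Fix a complete Noetherian local ring $\Lambda$ with residue field $k$ and a lifting $\bE$ of $\cE$ over $\Lambda$. We may always take $\Lambda = k$ and $\bE = \cE$. For an Artinian local $\Lambda$-algebra $(A,\fm)$ with residue field $k$, put $U(A) = 1+\fm$. This group is killed by a power of $p$. A small extension gives an exact sequence $0 \to I \to U(A') \to U(A) \to 0$, and we denote its connecting homomorphisms by $\partial$. Cohomology groups are written additively.

\subsection{Deformations of a Sylow subcategory}
For a cocycle $\omega \in Z^3(P, U(A))$, let $\bE^\omega_A$ be obtained from $\bE \tensor_\Lambda A$ by multiplying the associator by $\omega$.

\begin{lem} \label{lem-def-e} \quad
\begin{enumerate1}
\item Every deformation of $\cE$ over $A$ is equivalent to some $\bE_A^\omega$.
\item Every equivalence $\bE_A^\omega \to \bE_A^{\omega'}$ is isomorphic, by a natural isomorphism trivial modulo $\fm$, to one given by a cochain $\psi \in C^2(P,U(A))$.
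\item The cochain $\psi$ is unique up to a coboundary.
\end{enumerate1}
\end{lem}

\begin{proof}
We prove (1) and (2) by induction along small extensions $A' \to A$, using Lemma \ref{lem-inflation}. For (1), we may assume that the reduction to $A$ is $\bE^\omega_A$. The obstruction to extending this reduction is the inflation of $\partial \omega$, and it vanishes. So $\omega$ lifts to a cocycle over $A'$. By (D2), we can then correct the lift by an element of $Z^3(P,I)$.

\medskip \noindent
For (2), lift the cochain and the natural isomorphism obtained over $A$. This reduces us to an equivalence of the form $\id + f$ with $f \in C^2(\cE) \tensor I$. Then $\omega'/\omega \in Z^3(P,I)$ inflates to $\pm df$, so it is a coboundary, and we may assume $\omega' = \omega$. Now $f$ is a cocycle, so it is cohomologous to an inflated one.

\medskip \noindent
For (3), suppose that scalars $\eta_X \in U(A)$ satisfy $\eta_X \eta_Y = \psi(|X|,|Y|)\, \eta_Z$ whenever $X$, $Y$, $Z$ are simple and $Z$ is a summand of $XY$. Then $\eta/\eta_{\one}$ defines a grading of $\cE_1$ by a finite $p$-group. The components of a faithful grading have equal dimension and $\dim(\cE_1) \neq 0$, so this grading is trivial. Taking $X \in \cE_1$ and comparing with $X = \one$, we find that $\eta$ is constant on each $\Irr(\cE_g)$. Thus $\psi$ is a coboundary.
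\end{proof}

\noindent
Restricting to $\cE$ and applying the lemma defines maps
$$\cl: \Def_{\cC}(A) \to H^3(P,U(A)), \qquad \cl: \Aut(\cC_A) \to H^2(P,U(A)),$$
natural in $A$. The following rules hold because they hold for the categories $\bE^\omega_A$; we fix the signs in (D1)--(D3) accordingly.
\begin{enumerate}
\item[(R1)] The obstruction to extending $\cC_A$ restricts to $\partial \cl(\cC_A)$.
\item[(R2)] The class $o(\alpha)$ restricts to $\partial \cl(\alpha)$.
\item[(R3)] Modifying a deformation or a self-equivalence over $A'$ by a class $\kappa \in H^*(\cC) \tensor I$ changes $\cl$ by the image of $\res \kappa$ in $H^*(P,U(A'))$.
\end{enumerate}

\subsection{The main deformation result}

\begin{lem} \label{lem-aut}
For every deformation $\cC_A$, the map $e \circ \cl: \Aut(\cC_A) \to eH^2(P,U(A))$ is surjective.
\end{lem}

\begin{proof}
We use induction along a small extension $A' \to A$. Let $\cC_{A'}$ be a deformation with reduction $\cC_A$, and let $\psi' \in eH^2(P,U(A'))$ have image $\psi$ over $A$. Choose $\alpha \in \Aut(\cC_A)$ with $e\cl(\alpha) = \psi$. Since $e$ fixes the image of $\res$, rule (R2) gives
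$$\res o(\alpha) = e\, \partial \cl(\alpha) = \partial \psi = 0.$$
So $o(\alpha) = 0$ and $\alpha$ extends to some $\alpha'$. The class $\psi' - e\cl(\alpha')$ vanishes over $A$ and is fixed by $e$. It therefore comes from $eH^2(P,I) = \res(H^2(\cC) \tensor I)$, and we correct $\alpha'$ using (R3).
\end{proof}

\begin{thm} \label{thm-deformations}
For every Artinian local $\Lambda$-algebra $A$ with residue field $k$, the map
$$e \circ \cl: \Def_{\cC}(A) \to eH^3(P, U(A))$$
is bijective.
\end{thm}

\begin{proof}
Let $A' \to A$ be a small extension and assume the statement for $A$.

\medskip \noindent
For surjectivity, let $\omega' \in eH^3(P,U(A'))$ have image $\omega$ over $A$, and let $\cC_A$ be a deformation with $e \cl(\cC_A) = \omega$. By (R1), the obstruction to extending $\cC_A$ restricts to $e\,\partial\cl(\cC_A) = \partial\omega = 0$. So there is an extension $\cC_{A'}$. The class $\omega' - e\cl(\cC_{A'})$ comes from $eH^3(P,I)$, and we correct $\cC_{A'}$ using (R3).

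\medskip \noindent
For injectivity, suppose that two deformations over $A'$ have the same image. Their reductions to $A$ are equivalent. Identify both with $\cC_A$, so that the two deformations differ by some $\kappa \in H^3(\cC) \tensor I$. By (R3), the class $\res\kappa = e\res\kappa$ maps to zero in $H^3(P,U(A'))$. Hence $\res\kappa = \partial\psi$ for some $\psi \in H^2(P,U(A))$, and we may replace $\psi$ with $e\psi$. By Lemma \ref{lem-aut}, there is $\alpha \in \Aut(\cC_A)$ with $e\cl(\alpha) = \psi$. Then $\res o(\alpha) = \partial \psi = \res\kappa$, so $o(\alpha) = \kappa$. By (D3), the two deformations are equivalent.
\end{proof}

\subsection{Ocneanu rigidity}
For a based ring $R$, let $\cX$ be the variety over $k$ of invertible solutions of the pentagon equation with fusion rules $R$. It is defined over $\FF_p$. The group $\Gamma$ of changes of basis in the multiplicity spaces acts on $\cX$, and points in the same orbit give equivalent categories.

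\begin{thm} \label{thm-rigidity}
If a pivotal fusion category $\cC$ has a Sylow subcategory, then its orbit in $\cX$ is open. Consequently $\cC$ is defined over a finite field, and there are only finitely many such categories with a given Grothendieck ring.
\end{thm}

\begin{proof}
The orbit $O$ is locally closed. Suppose that it is not open. Then the closure of $\cX \smallsetminus O$ meets $O$, and by homogeneity it contains the point $\cC$. So there is a point $x(t) \in \cX(k[[t]])$ with $x(0) = \cC$ whose generic point is not in $O$.

\medskip \noindent
Take $\Lambda = k$, $q = |P|$ and $A = k[t]/(t^n)$. The $k$-algebra endomorphism $t \mapsto t^q$ acts on $U(A)$ by $u \mapsto \sigma(u)^q$, where $\sigma$ is the ring automorphism of $A$ which fixes $t$ and takes $q$th roots of the coefficients. Since $q$ kills $H^3(P,U(A))$, this endomorphism induces zero on it. By Theorem \ref{thm-deformations}, the deformation $x(t^q)$ is equivalent modulo $t^n$ to the constant one.

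\medskip \noindent
This holds for all $n$. As $\Gamma$ is reduced, every function vanishing on $O$ vanishes on $x(t^q)$. So $x(t^q)$ factors through the closure of $O$. The orbit is open in its closure and contains $x(0)$, so $x(t^q)$ factors through $O$. This is a contradiction.

\medskip \noindent
A non-empty open subset of $\cX$ contains a point defined over $\overline{\FF}_p$. Each irreducible component of $\cX$ meets at most one open orbit, so there are finitely many open orbits.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{thm} \label{thm-lifting}
Let $\cE \subseteq \cC$ be a Sylow subcategory and let $\Lambda$ be a complete Noetherian local ring with residue field $k$. Then $\cC$ lifts to $\Lambda$ if and only if $\cE$ does. In particular, every pivotal fusion category with $\dim_{\mathrm{red}}(\cC) \neq 0$ lifts to $W$.
\end{thm}

\begin{proof}
A lifting of $\cC$ restricts to one of $\cE$. Conversely, fix a lifting $\bE$. The proof of surjectivity in Theorem \ref{thm-deformations} extends a deformation over $\Lambda/\fm^n$ with $e \cl = 0$ to one over $\Lambda/\fm^{n+1}$ with the same property. Now pass to the limit. The last statement follows from Proposition \ref{prop-pointed}, since $\Vect_P$ lifts to $W$.
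\end{proof}

\begin{example} \label{example-haagerup}
Let $\theta = (3+\sqrt{13})/2$. In Izumi's construction \cite{izumi} of the Haagerup category for $G = \ZZ/3$, the associator and its inverse have entries in the ring generated by $\theta^{\pm 1/2}$, $(\theta-1)^{-1}$ and $(1 \pm \sqrt{1-4\theta})/2$. Reducing at a prime above $3$ at which $\theta \equiv -1$ gives a pivotal fusion category $\cH$ in characteristic $3$. By Example \ref{example-hi}, it has global dimension $0$ and Sylow subcategory $\Vect_{\ZZ/3}$.

\medskip \noindent
There are two orbits $o$, and their operators are the identity and the map induced by inversion in $\ZZ/3$. Thus $H^*(\cH) \cong H^*(S_3,k)$. Inversion acts trivially on $H^3(\ZZ/3, M)$, so $\Def_{\cH}(A) = \mu_3(A)$. Over $W[\zeta_3]$ we obtain three liftings, one for each associator on $\ZZ/3$. This gives another reason for the existence of twisted Haagerup categories in characteristic $0$; compare \cite{evans-gannon} and \cite{izumi-near}. Lifting of Haagerup--Izumi categories of non-zero global dimension is used in \cite{gsy}.
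\end{example}

\section{Semisimple Hopf algebras}

\subsection{Finiteness and lifting}
Let $H$ be an involutory semisimple Hopf algebra over $k$. Then $\cC = \Rep(H)$ is a pivotal fusion category with $d(Y) = \dim_k Y$, and the forgetful functor $F$ preserves the pivotal structures. We have $C^n(F) = H^{\tensor n}$. This is the cobar complex of the coalgebra $H$, so $H^*(F) = \Ext^*_{H^*}(k,k)$. The subspace $C^n(\cC) \subseteq H^{\tensor n}$ is the centralizer of the image of the iterated coproduct.

\begin{thm} \label{thm-hopf}
Let $H$ be an involutory semisimple Hopf algebra such that $\Rep(H)$ has a Sylow subcategory. Then
\begin{enumerate1}
\item The Hopf algebra $H$ has a unique lifting, up to isomorphism, over every complete Noetherian local ring with residue field $k$.
\item The ring $\Ext^*_{H^*}(k,k)$ is finitely generated.
\item There are finitely many such Hopf algebras of each dimension.
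\end{enumerate1}
\end{thm}

\begin{proof}
Part (2) is contained in Theorem \ref{thm-stable}. That theorem also shows that the complex $Q^* = C^*(F)/C^*(\cC)$ is acyclic.

\medskip \noindent
For (1), the algebra $H$ is a product of matrix algebras. So it has a unique lifting $H_A$, and homomorphisms out of $H_A$ lift along small extensions, uniquely up to conjugation. Let $\Delta$ be a coassociative lifting of the coproduct over $A$, and lift it to an algebra homomorphism $\Delta'$ over $A'$. The maps $(\id \tensor \Delta')\Delta'$ and $(\Delta' \tensor \id)\Delta'$ are conjugate by $1 + \varphi$ for some $\varphi \in H^{\tensor 3} \tensor I$. Going around the pentagon shows that $d\varphi$ centralizes the image of the iterated coproduct. Thus $\varphi$ is a cocycle in $Q^3 \tensor I$. Conjugating $\Delta'$ by $1+J$, with $J \in H^{\tensor 2} \tensor I$, changes $\varphi$ by $\pm dJ$. We can therefore arrange that $\varphi \in C^3(\cC) \tensor I$, which means that $\Delta'$ is coassociative.

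\medskip \noindent
Any other coassociative lift of $\Delta$ is the conjugate of $\Delta'$ by $1+J$, where $J$ is a cocycle in $Q^2 \tensor I$. Write $J = da$ in $Q^2 \tensor I$. The two lifts are then intertwined by the inner automorphism given by $1 \pm a$. Inner automorphisms lift along small extensions, so uniqueness follows by induction and passage to the limit.

\medskip \noindent
The counit $\epsilon$ lifts uniquely as a character, so $(\epsilon \tensor \epsilon)\Delta = \epsilon$. Hence $(\epsilon \tensor \id)\Delta$ and $(\id \tensor \epsilon)\Delta$ are idempotent. They reduce to the identity, so they equal it. The antipode lifts because a convolution-invertible map remains so after lifting. This proves (1).

\medskip \noindent
For (3), there are finitely many semisimple algebras of a given dimension. The smooth group $H^\times$ acts on the scheme of coassociative algebra maps $H \to H \tensor H$. By the above, applied to the dual numbers, the orbit map at $\Delta$ is surjective on tangent spaces. So the orbit is open, and there are finitely many open orbits.
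\end{proof}

\begin{cor} \label{cor-hopf}
The conclusions of Theorem \ref{thm-hopf} hold for every involutory semisimple Hopf algebra $H$ such that $p$ does not divide $\dim(H)/|G(H^*)|$.
\end{cor}

\begin{proof}
The group of invertible objects of $\Rep(H)$ is $G(H^*)$. By Proposition \ref{prop-pointed}, a Sylow $p$-subgroup $P$ of it acts freely on the simple modules. The index of $\Vect_P$ is therefore the image in $k$ of the integer $\dim(H)/|P|$, which is non-zero.
\end{proof}

\end{document}
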